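\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Cb}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}

\title[Atoms in strong magnetic fields: a short proof]
{A short proof of the one-dimensional approximation of atoms in
strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brummelhuis and Duclos approximated the resolvent of an $N$-electron
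atom in a strong constant magnetic field, at fixed angular momentum,
by the resolvents of three one-dimensional effective Hamiltonians. We
prove their three estimates, and the fermionic versions, by a single
elementary argument. An integration by parts compares the potentials,
and a two-sided inequality between quadratic forms compares the
resolvents. In the first of the three estimates the error bound
improves by a factor of order $\log B$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Consider $N$ electrons at positions $r_j=(w_j,z_j)$, with
$w_j=(x_j,y_j)$, a fixed nucleus of charge $Z>0$, and a magnetic field
$\mathbb{B}=(0,0,B)$. When all spins are antiparallel to the field,
the Pauli Hamiltonian is $H=T+V$, where
\[
T=\sum_{j=1}^N\Big(\tfrac12\big(-i\nabla_j-\tfrac12\mathbb{B}\wedge
r_j\big)^2-\tfrac B2\Big),\qquad
V=\sum_\nu\frac{e_\nu}{|r_\nu|}.
\]
The index $\nu$ runs over the electrons $j$, for which $r_\nu=r_j$ and
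$e_\nu=-Z$, and over the pairs $j<k$, for which $r_\nu=r_j-r_k$ and
$e_\nu=1$. We write $r_\nu=(w_\nu,z_\nu)$. Throughout, $H$ acts on the
subspace $\HH\subset L^2(\R^{3N})$ on which the total angular momentum
about the field axis equals a fixed integer $\M\ge0$.

Let $F\subset L^2(\R^{2N})$ be the finite-dimensional space spanned by
the lowest Landau states
\[
X_m(w)=\prod_{j=1}^N(x_j+iy_j)^{m_j}e^{-B|w_j|^2/4},\qquad
m_j\ge0,\quad m_1+\dots+m_N=\M .
\]
Let $\Pi$ be the orthogonal projection of $\HH$ onto $L^2(\R^N_z,F)$,
and put $\Pi_\perp=1-\Pi$ and $H_\perp=\Pi_\perp H\Pi_\perp$. The first
effective Hamiltonian of Brummelhuis and Duclos \cite{BD} is
\begin{equation}\label{heff}
h_\eff=\Pi H\Pi=-\tfrac12\Delta_z+\sum_\nu e_\nu\,\Pi\,
v_{|w_\nu|}(z_\nu)\,\Pi,\qquad v_a(z)=\frac1{\sqrt{a^2+z^2}} .
\end{equation}
For this operator, and for the two others defined below, we write
\[
H_\#=h_\#\oplus H_\perp,\qquad
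d_\#(\xi)=\dist\big(\xi,\sigma(h_\#)\big),\qquad
\#\in\{\eff,\Cb,\delta\}.
\]
Finally, $\alpha=\alpha(B)>0$ is defined by
$\alpha+\log\alpha=\frac12\log B$, so that $\alpha\sim\frac12\log B$
as $B\to\infty$.

\begin{theorem}\label{T1}
There are positive constants $B_0,c,C$, depending only on $Z$, $N$ and
$\M$, with the following property. If $B\ge B_0$ and $\xi\in\R$
satisfies $c\,\alpha B^{-1/2}\le d_\eff(\xi)\le\alpha^2$, then
$\xi\notin\sigma(H)\cup\sigma(H_\eff)$ and
\[
\big\|(H-\xi)^{-1}-(H_\eff-\xi)^{-1}\big\|\le
\frac{C\,\alpha}{d_\eff(\xi)^2\sqrt B}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{BD}, which has $\alpha^2$ in the
numerator.

The other two effective Hamiltonians have distributional potentials.
With $\Pf(1/|z|)=\frac{d}{dz}(\sgn z\,\log|z|)$, put
\begin{equation}\label{pa}
p_a(z)=\frac{d}{dz}\Big(\sgn z\,\log\frac{2|z|}{a}\Big)
=\Pf\frac1{|z|}+\log\frac4{a^2}\;\delta(z),\qquad a>0,
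\end{equation}
and define, as quadratic forms on the Sobolev space $H^1(\R^N,F)$,
\begin{equation}\label{hC}
h_\Cb=-\tfrac12\Delta_z+\sum_\nu e_\nu\,\Pi\,p_{|w_\nu|}(z_\nu)\,\Pi,
\qquad
h_\delta=-\tfrac12\Delta_z+2\alpha\sum_\nu e_\nu\,\delta(z_\nu).
\end{equation}
These are the Coulomb model and the $\delta$-model of \cite{BD}, where
$\log(4/a^2)$ is written as $\log B-\log(Ba^2/4)$.

\begin{theorem}\label{T2}
Let $\#\in\{\Cb,\delta\}$, and put $\tau_\Cb=\alpha^{3/2}B^{-1/4}$ and
$\tau_\delta=\alpha$. There are positive constants $B_0,c,C$,
depending only on $Z$, $N$ and $\M$, with the following property. If
$B\ge B_0$ and $\xi\in\R$ satisfies
$c\,\tau_\#\le d_\#(\xi)\le\alpha^2$, then
$\xi\notin\sigma(H)\cup\sigma(H_\#)$ and
\[
\big\|(H-\xi)^{-1}-(H_\#-\xi)^{-1}\big\|\le
\frac{C\,\tau_\#}{d_\#(\xi)^2}.
\]
\end{theorem}

\begin{theorem}\label{T3}
Theorems \ref{T1} and \ref{T2} remain true, with the same constants,
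when all operators are restricted to antisymmetric wave functions and
$d_\#$ is the distance to the spectrum of the restricted $h_\#$.
\end{theorem}

These two statements contain \cite[Theorems 1.3, 1.5 and 1.6]{BD}.
Earlier, the large-field ground state energy had been found by Avron,
Herbst and Simon \cite{AHS} for $N=1$, by Lieb, Solovej and Yngvason
\cite{LSY} for heavy atoms, and by Baumgartner, Solovej and Yngvason
\cite{BSY} for fixed $N$ and $Z$. Norm resolvent convergence to the
$\delta$-model was first shown in \cite{BD0}; for its use in molecular
problems see \cite{BBBD}.

The only previous proof of the three estimates that we know of is that
of \cite{BD}. It starts from the Feshbach formula, which produces an
energy-dependent potential. This potential and the effective ones are
estimated through Fourier transforms, Bessel function asymptotics and
Hilbert--Schmidt norms, and each model then needs its own perturbation
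argument. The proof below replaces these steps by two observations.
First, $v_a-p_a$ is the derivative of an explicit $L^2$ function.
Second, it is enough to compare the resolvents at one point below the
spectrum, and there one can simply invert an inequality between
positive forms. No result of \cite{BD} is assumed.

Most of the devices we use have appeared before. The rescaling, and
the treatment of the transverse variables as parameters, come from
\cite{LSY,BSY}; our Lemma \ref{line} is a refinement, with a different
proof, of \cite[Lemma 2.1]{BSY}. The use of Hardy's inequality on the
higher Landau bands and of the matrix $\Pi|w_j|^{-1}\Pi$ on the lowest
one follows \cite{BD}. Block-diagonal bounds are the usual way to
confine an energy to the lowest band \cite{LSY,FG}, and form
inequalities give resolvent estimates in other problems of dimensional
reduction \cite{BOV,KRRS}. Writing a singular potential as the
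derivative of an $L^2$ function is standard, see \cite{SS}. The change
of spectral parameter in section 4 is Kato's \cite[\S IV.3]{K}, and is
used for another purpose in \cite[\S9]{BD}.

Section 2 deals with the higher Landau bands and section 3 with the
potentials. Theorems \ref{T1} and \ref{T2} are proved together in
section 4, and Theorem \ref{T3} in section 5. Section 6 contains some
comments.

\medskip
\noindent{\bf Conventions.} The letter $K$ denotes computable
constants which depend only on $Z,N,\M$ and may change from line to
line. ``Large $B$'' means $B$ above such a constant, and always
includes $\alpha\ge1$. We write $A[\psi]$ for the quadratic form of
$A$, and $\|u\|_1^2=\|u\|^2+\|\nabla_zu\|^2$.

\section{{\bf The free Hamiltonian and the higher Landau bands}}

On $\HH$ we have
\begin{equation}\label{osc}
T=-\tfrac12\Delta+\tfrac18B^2|w|^2-\tfrac12B(\M+N).
\end{equation}
The transverse part of this operator is Landau's harmonic oscillator.
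Its spectrum is contained in $\{0,B,2B,\dots\}$, and its kernel in
$\HH$ is $\Ran\Pi$. Thus $T$ commutes with $\Pi$, equals
$-\frac12\Delta_z$ on $\Ran\Pi$, and satisfies $T\ge B$ on
$\Ran\Pi_\perp$.

Hardy's inequality in the variable $r_j$ gives
$\||r_\nu|^{-1}\psi\|\le2\|\nabla_j\psi\|$ for $\nu=j$ or $\nu=(j,k)$.
Together with \eqref{osc} this yields
\begin{equation}\label{hardy}
\|V\psi\|^2\le K\big(T[\psi]+B\|\psi\|^2\big).
\end{equation}
In particular $H$ and $H_\eff$ are self-adjoint on $D(T)$, and both
have the form domain
$D(T^{1/2})=H^1(\R^N,F)\oplus\Pi_\perp D(T^{1/2})$.

\begin{lemma}\label{perp}
For large $B$, $H_\perp\ge B/2$.
\end{lemma}

\begin{proof}
If $\psi\in\Pi_\perp D(T^{1/2})$, then $B\|\psi\|^2\le T[\psi]$. By
\eqref{hardy},
$|V[\psi]|\le\|V\psi\|\,\|\psi\|\le KB^{-1/2}\,T[\psi]\le\frac12T[\psi]$.
\end{proof}

\section{{\bf The effective potentials in a strong field}}

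We substitute $w\to w/\sqrt B$ and $z\to z/\alpha$, and divide all
Hamiltonians by $\alpha^2$. \emph{In sections 3 to 5 the same letters
denote the rescaled objects.} The space $F$ no longer depends on $B$,
and the small parameter is
\[
\eps=\alpha/\sqrt B=e^{-\alpha}.
\]
Since $v_a(z/\alpha)=\alpha v_{\alpha a}(z)$ and
$p_a(z/\alpha)=\alpha p_{\alpha a}(z)$, the potentials $v_{|w_\nu|}$,
$p_{|w_\nu|}$ and $2\alpha\delta$ in \eqref{heff} and \eqref{hC}
become, respectively,
\begin{equation}\label{scaled}
\frac1\alpha\,v_{\eps|w_\nu|},\qquad
\frac1\alpha\,p_{\eps|w_\nu|}=2\delta+\frac1\alpha\,p_{|w_\nu|},
\qquad 2\delta .
\end{equation}
The middle identity follows from \eqref{pa} and $\log(1/\eps)=\alpha$.
Also $V=\alpha^{-1}\sum_\nu e_\nu v_{\eps|w_\nu|}(z_\nu)$, and Lemma
\ref{perp} now reads $H_\perp\ge\frac12\eps^{-2}$.

\begin{lemma}\label{line}
For $a>0$ and $u\in C_c^\infty(\R)$,
\begin{align}
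|\langle v_a-p_a,|u|^2\rangle|&\le K\,a^{1/2}\,\|u\|_1^2,\label{l1}\\
|\langle p_a,|u|^2\rangle|&\le K\,(a^{1/2}+a^{-1})\,\|u\|_1^2,
\label{l2}\\
\|v_au\|^2&\le\pi\,a^{-1}\,\|u\|_1^2.\label{l3}
\end{align}
\end{lemma}

\begin{proof}
Recall that $\|u\|_\infty^2\le\|u\|\,\|u'\|\le\|u\|_1^2$. Since $v_a$
is the derivative of $\arsinh(z/a)$,
\[
v_a-p_a=\frac d{dz}\Big(\sgn z\;g\big(|z|/a\big)\Big),\qquad
g(t)=\arsinh t-\log 2t .
\]
The function $g$ is $O(|\log t|)$ at $0$ and $O(t^{-2})$ at infinity,
so it lies in $L^2(0,\infty)$. Integration by parts and the
Cauchy--Schwarz inequality bound the left side of \eqref{l1} by
$\sqrt{2a}\,\|g\|\cdot2\|u\|_\infty\|u'\|$, which proves \eqref{l1}.
Then \eqref{l2} follows because $0<v_a\le1/a$. Finally \eqref{l3}
holds because $\int v_a^2\,dz=\pi/a$.
\end{proof}

\begin{lemma}\label{forms}
For $u\in H^1(\R^N,F)$,
\begin{align}
|h_\eff[u]-h_\Cb[u]|&\le K\alpha^{-1}\eps^{1/2}\,\|u\|_1^2,\label{f1}\\
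|h_\Cb[u]-h_\delta[u]|&\le K\alpha^{-1}\,\|u\|_1^2,\label{f2}\\
\|Vu\|^2&\le K\alpha^{-2}\eps^{-1}\,\|u\|_1^2.\label{f3}
\end{align}
Moreover, with $\mu=1+4NZ^2$, for large $B$ and each $\#$,
\begin{equation}\label{coercive}
\tfrac18\|u\|_1^2\le h_\#[u]+\mu\|u\|^2\le K\|u\|_1^2 .
\end{equation}
In particular the three forms are closed on $H^1(\R^N,F)$.
\end{lemma}

\begin{proof}
We may take $u\in C_c^\infty(\R^N,F)$, since the bounds then extend
the forms to $H^1$ by continuity. For $\nu=j$ or $\nu=(j,k)$, freeze
all variables except $z_j$, and apply Lemma \ref{line} on this line,
with the origin at $z_\nu=0$. In view of \eqref{scaled}, we use
\eqref{l1} and \eqref{l3} with $a=\eps|w_\nu|$, and \eqref{l2} with
$a=|w_\nu|$. Integrate over the frozen variables and sum over $\nu$.
This gives \eqref{f1}--\eqref{f3}, with $\|u\|_1^2$ replaced by a
finite sum of integrals
\[
\int|w_\nu|^s\big(|u|^2+|\partial_{z_j}u|^2\big)\,dw\,dz,\qquad
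s\in\{\tfrac12,-1\}.
\]
For each $z$, both $u(\cdot,z)$ and $\partial_{z_j}u(\cdot,z)$ belong
to $F$. This is a fixed finite-dimensional space of Schwartz
functions, and $|w_\nu|^s$ is locally integrable because
$w_\nu\in\R^2$. Hence $\int|w_\nu|^s|X|^2dw\le K\|X\|^2$ for $X\in F$,
and each of the integrals is at most $K\|u\|_1^2$.

In the same way, $\|u\|_\infty^2\le\|u\|\,\|u'\|$ on each line gives
$\langle\delta(z_\nu),|u|^2\rangle\le\|u\|\,\|\partial_{z_j}u\|$. So
$h_\delta[u]\le K\|u\|_1^2$ and, dropping the repulsive terms,
\[
h_\delta[u]\ge\tfrac12\|\nabla_zu\|^2-2Z\sum_j\|u\|\,
\|\partial_{z_j}u\|\ge\tfrac14\|\nabla_zu\|^2-4NZ^2\|u\|^2 .
\]
This proves \eqref{coercive} for $h_\delta$, with $\frac14$ in place
of $\frac18$. The other two cases follow from \eqref{f1} and
\eqref{f2} when $\alpha$ is large.
\end{proof}

The last lemma serves only to exclude positive values of $\xi$.

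\begin{lemma}\label{weyl}
For large $B$ and each $\#$, $[0,\infty)\subset\sigma(h_\#)$.
\end{lemma}

\begin{proof}
Take $0\ne\phi\in C_c^\infty(\R^N,F)$ supported in
$\{0<z_1<\dots<z_N\}$, and put $u_n(z)=e^{ikz_1}\phi(z/n)$ with
$k\in\R$. Near the support of $u_n$ all $|z_\nu|$ are at least of
order $n$, so there the potentials are ordinary functions of size
$O(1/n)$. Hence $u_n\in D(h_\#)$ and
$\|(h_\#-k^2/2)u_n\|=O(1/n)\,\|u_n\|$.
\end{proof}

\section{{\bf Proof of Theorems \ref{T1} and \ref{T2}}}

Put $\tau_\eff=\alpha B^{-1/2}$ and $\eta_\#=\tau_\#/\alpha^2$. Then
\begin{equation}\label{eta}
\eps^2\ \le\ \eta_\eff=\frac{\eps}{\alpha^2}\ \le\
\eta_\Cb=\frac{\sqrt\eps}{\alpha}\ \le\ \eta_\delta=\frac1\alpha .
\end{equation}
We first compare the resolvents at the point $-\mu$.

\begin{proposition}\label{base}
There is a constant $K_0=K_0(Z,N,\M)$ such that, for large $B$ and
each $\#$, the resolvents $R=(H+\mu)^{-1}$ and $R_\#=(H_\#+\mu)^{-1}$
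exist and satisfy $\|R-R_\#\|\le K_0\,\eta_\#$.
\end{proposition}

\begin{proof}
Put $A=h_\#+\mu\ge\frac18$ and $A_\perp=H_\perp+\mu\ge\frac12\eps^{-2}$.
Write $\psi\in D(T^{1/2})$ as $u+u_\perp$, with $u=\Pi\psi$. Since $T$
commutes with $\Pi$,
\[
H[\psi]-H_\#[\psi]=h_\eff[u]-h_\#[u]+2\re\langle Vu,u_\perp\rangle .
\]
We estimate
$2|\langle Vu,u_\perp\rangle|\le4\eps^2\|Vu\|^2
+\frac14\eps^{-2}\|u_\perp\|^2$. Lemma \ref{forms} and \eqref{eta} then
give
\[
\big|H[\psi]-H_\#[\psi]\big|\le
K\eta_\#\|u\|_1^2+\tfrac14\eps^{-2}\|u_\perp\|^2
\le\theta A[u]+\tfrac12A_\perp[u_\perp],
\]
where $\theta=8K\eta_\#$ is at most $\frac12$ for large $B$. In other
words,
\begin{equation}\label{sandwich}
(1-\theta)A\oplus\tfrac12A_\perp\ \le\ H+\mu\ \le\
(1+\theta)A\oplus\tfrac32A_\perp .
\end{equation}
Inversion reverses such inequalities, because
$\langle f,G^{-1}f\rangle=\sup_\psi\,(2\re\langle f,\psi\rangle-G[\psi])$
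for any self-adjoint $G$ with a positive lower bound. Invert
\eqref{sandwich} and subtract $R_\#=A^{-1}\oplus A_\perp^{-1}$. The
result is
\[
\pm(R-R_\#)\le2\theta A^{-1}\oplus A_\perp^{-1}
\le\max(16\,\theta,\,2\eps^2),
\]
and the claim follows from \eqref{eta}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $d=d_\#(\xi)$. After rescaling, the hypothesis of either theorem
is $c\,\eta_\#\le d\le1$, and the bound to be proved is
$C\eta_\#/d^2$. We take $c=4\mu^2K_0$ and $C=8\mu^2K_0$.

Lemma \ref{weyl} gives $\xi<0$, and $h_\#\ge-\mu$ gives
$\xi\ge-\mu-1$. Hence $t=\xi+\mu$ satisfies $|t|\le\mu$. Also
$H_\perp-\xi\ge\frac12\eps^{-2}\ge d$, so that
$\|(H_\#-\xi)^{-1}\|\le1/d$. It follows that
\[
S_\#=(1-tR_\#)^{-1}=1+t(H_\#-\xi)^{-1}
\]
exists, with $\|S_\#\|\le2\mu/d$. By Proposition \ref{base} and the
choice of $c$, we have $|t|\,\|R-R_\#\|\,\|S_\#\|\le\frac12$. The
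Neumann series then shows that $S=(1-tR)^{-1}$ exists, with
$\|S\|\le4\mu/d$. Since $H-\xi=(1-tR)(H+\mu)$, we conclude that
$\xi\notin\sigma(H)$ and
\[
(H-\xi)^{-1}-(H_\#-\xi)^{-1}=SR-R_\#S_\#=S\,(R-R_\#)\,S_\# .
\]
The right side has norm at most $8\mu^2K_0\,\eta_\#/d^2$.
\end{proof}

\section{{\bf Antisymmetric wave functions}}

\begin{proof}[Proof of Theorem \ref{T3}]
Permutations of the electrons commute with $H$, $\Pi$ and $h_\#$.
Therefore Proposition \ref{base} and the lower bounds on $h_\#$ and
$H_\perp$ pass to the antisymmetric subspace. So does Lemma
\ref{weyl}: the $N!$ permuted copies of $u_n$ have disjoint supports,
so the antisymmetric part of $u_n$ has norm $\|u_n\|/\sqrt{N!}$ and is
again a Weyl sequence. The last proof of section 4 used nothing else,
and it applies unchanged in this subspace.
\end{proof}

\begin{remark}
The remaining theorem in the introduction of \cite{BD}, Theorem 1.8,
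is an algebraic description of the antisymmetric part of $\Ran\Pi$,
independent of the estimates above. Write $u=\sum_ma_m(z)X_m(w)$.
Antisymmetry determines the coefficients along each $S_N$-orbit of
indices from a single one, $a_m$, and requires only that $a_m$ be
antisymmetric under the stabilizer of $m$. The fermionic $h_\delta$ is
thus a direct sum, over the orbits, of scalar $\delta$-models with
these symmetries. For $N\le2$ this is the description in \cite{BD}.
For $N\ge3$, the arXiv text requires full antisymmetry whenever the
stabilizer is nontrivial, which is too restrictive. For example, when
$N=3$ and $\M=1$, the coefficient $a_{(0,0,1)}$ may be any function
that is antisymmetric in $z_1,z_2$.
\end{remark}

\section{{\bf Concluding remarks}}

The factor $\alpha$ gained in Theorem \ref{T1} has a simple origin. In
\cite[\S3]{BD} the off-diagonal blocks of the resolvent are estimated
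by Hardy's inequality. In \eqref{sandwich} the whole coupling between
$\Ran\Pi$ and $\Ran\Pi_\perp$ is controlled by \eqref{f3}, which uses
that $u$ lies in the lowest band.

The argument of section 4 also applies to complex $\xi$ with
$\re\xi\le0$, under the same condition on $d_\#(\xi)$. In that case
$|t|\le2\mu$, and it suffices to multiply $c$ and $C$ by $4$. The
estimates can therefore be integrated directly along contours, as is
needed to compare spectral projections in \cite[\S9]{BD}.

\end{document}
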